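\documentclass[10pt,reqno]{amsproc}

\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{recall}[thm]{Recall}
\newtheorem{eg}[thm]{Example}

\newcommand{\Strat}{\underline{\mathrm{Strat}}}
\newcommand{\gray}{\mathbin{\circledast}}
\newcommand{\cgray}{\mathbin{\circledast_c}}
\newcommand{\along}[1]{\xrightarrow{\,#1\,}}
\newcommand{\parhead}[1]{\par\vspace{1ex}\noindent{\bfseries #1.}}

\title[Partially Complicial Sets]
      {Partially Complicial Sets\\
       Homotopy Theory with Half of the Horns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Verity constructed a Quillen model structure on stratified simplicial
  sets from each set of inclusions which contains all of the complicial
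  axioms and satisfies a stability condition. We weaken both hypotheses
  to conditions which are also necessary. In particular, we determine
  exactly which sets of complicial axioms describe the fibrant objects
  of a model structure whose cofibrations are the inclusions. Apart from
  a proviso about outer horns, they are the sets which never omit two
  adjacent horns. So $\lceil n/2\rceil$ of the $n+1$ axioms of dimension
  $n$ suffice, and no fewer will do. We obtain continuum many distinct
  model structures, among them one for weak inner complicial sets. As a
  corollary, Kan complexes and quasi-categories are each characterised
  by about half of their usual horn filling conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview and History}

Weak complicial sets are the simplicial weak $\omega$-categories
proposed by Street \cite{Street87,Street03}. They are simplicial sets
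with a distinguished class of \emph{thin} simplices, subject to one
axiom for each pair $(n,k)$ with $0\le k\le n$. This axiom says that
suitably thin $k$-horns in the $n$-simplex have thin fillers, and that
the face so created is thin whenever all of the other faces are.

Their homotopy theory is due to Verity. His main theorem
\cite[theorem~98]{Verity} starts from a set $J$ of inclusions of
stratified sets such that
\begin{enumerate}[label=(\roman*)]
\item $J$ contains the inclusions expressing all of these axioms, and
\item the $J$-fibrant objects lift against the corner product of each
  member of $J$ with every inclusion.
\end{enumerate}
(This form of the second condition is \cite[lemma~90]{Verity}.) It
produces a cofibrantly generated model structure whose cofibrations are
the inclusions and whose fibrant objects are the $J$-fibrant ones. Later
work has applied this theorem to larger sets $J$. Riehl~\cite{Riehl} and
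Ozornova and Rovelli~\cite{OR} added saturation axioms. Ozornova,
Rovelli and Verity~\cite{ORV} showed that the result is compatible with
the lax Gray tensor product, and Loubaton~\cite{Loubaton} proved that it
models $(\infty,n)$-categories.

Here we ask how many of the axioms the theorem really needs. The general
theory of Cisinski~\cite{Cisinski} and Olschok~\cite{Olschok} does not
settle this. It attaches a model structure to any set of inclusions, but
only after adding infinitely many lifting conditions, and the problem is
to decide whether these follow from the given ones. The closest earlier
work known to us is that of Feller~\cite{FellerA,FellerB}, who describes
the fibrant objects of certain model structures on simplicial sets by
means of horns having an invertible edge. For ordinary horns, the
necessary deductions are Joyal's theorem on special outer
horns~\cite{Joyal} and its complicial version \cite[section~4]{Verity},
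both of which assume every inner horn.

Our answer is theorem~\ref{class.thm}. The axioms of dimension $1$ hold
in every stratified set, so let $S$ be any set of pairs $(n,k)$ with
$n\ge2$. \emph{The stratified sets satisfying the axioms in $S$ are the
fibrant objects of a model structure whose cofibrations are the
inclusions if and only if}
\begin{itemize}
\item \emph{$S$ contains $(n,k)$ or $(n,k+1)$ whenever $n\ge 2$ and
    $0\le k<n$, and}
\item \emph{either $S$ contains $(2,0)$ or $(2,2)$, or else $(n,0)\in S$
    implies $(n+1,0)\in S$ and $(n,n)\in S$ implies $(n+1,n+1)\in S$.}
\end{itemize}
For instance one may keep just the axioms with $k$ even. One may also
keep just the inner ones, which define the weak inner complicial sets of
\cite{Verity}; a variant of these is used in \cite{GHS}. Each inner
axiom is independent of the others, so we obtain continuum many
different model structures.

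In theorem~\ref{main.thm} we extend Verity's theorem accordingly.
Condition~(i) is replaced by the first condition above. Condition~(ii),
which fails in many of the new examples, is replaced by its instance for
one fixed inclusion, and this instance is necessary.

Section~\ref{intro.sec} introduces our structures and some examples.
Section~\ref{cyl.sec} contains the main argument. It shows that if a
simplex can be transported along an invertible edge in one direction,
which may depend arbitrarily on the dimension and on the position of the
edge, then it can be transported in both. Section~\ref{tensor.sec} turns
this into lifting properties, and section~\ref{model.sec} proves the two
theorems and applies them to Kan complexes and quasi-categories.

Throughout, a horn filling condition and its thinness condition count as
one axiom; we do not classify what happens when they are chosen
independently. Nor do we claim that our number of horns remains optimal
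in the special cases of Kan complexes and quasi-categories.

\section{Introducing Partially Complicial Sets}\label{intro.sec}

\subsection{Stratified Sets and Complicial Axioms}

\begin{notation}[stratified sets]
  Our conventions are those of \cite{Verity}. A \emph{stratified set} is
  a simplicial set with a set of \emph{thin} simplices, which includes
  all degenerate simplices and no vertices. These and the thinness
  preserving maps form a locally presentable category $\Strat$. Its
  product $\gray$ has a closure $\hom$, and we write $f\cgray g$ for the
  corner (or pushout) product of two maps. In $\Delta[n]$ only
  degenerate simplices are thin, and in $\Delta[n]_t$ the top simplex is
  thin as well. The \emph{inclusions} (monomorphisms) are the relative
  cell complexes built from the set
  \[
    I=\{\partial\Delta[n]\to\Delta[n]\mid n\ge0\}\cup
      \{\Delta[n]\to\Delta[n]_t\mid n\ge1\}.
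  \]
  An inclusion is \emph{entire} if it is bijective on simplices, and a
  subset is \emph{regular} if it carries the inherited stratification.
  We say that $A$ \emph{lifts against} $U\to V$ if every map $U\to A$
  extends to $V$, and that it is \emph{$J$-fibrant} if it lifts against
  each member of $J$. A \emph{$J$-fibration} is a map with the right
  lifting property with respect to $J$. We write $d_kx$ for the $k$th
  face of $x$, and say that the degenerate simplex $x\cdot\sigma_u$ is
  obtained by \emph{doubling} the vertex $u$.
\end{notation}

\begin{defn}[$S$-complicial sets]
  Let $\Delta^k[n]$ be obtained from $\Delta[n]$ by making thin every
  face containing $\{k-1,k,k+1\}\cap[n]$, and let $\Lambda^k[n]$ be its
  $k$-horn, as a regular subset. Making $d_{k-1}$ and $d_{k+1}$ thin,
  when they exist, gives $\Delta^k[n]'$, and making $d_k$ thin too gives
  $\Delta^k[n]''$.

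  An \emph{index} is a pair $(n,k)$ with $n\ge2$ and $0\le k\le n$. It
  is \emph{inner} if $0<k<n$ and \emph{outer} otherwise. A stratified
  set satisfies \emph{axiom $(n,k)$} if it lifts against
  \[
    \Lambda^k[n]\to\Delta^k[n]\qquad\text{and}\qquad
    \Delta^k[n]'\to\Delta^k[n]''.
  \]
  For a set $S$ of indices, let $J_S$ consist of these inclusions for
  all $(n,k)\in S$. We call the $J_S$-fibrant objects
  \emph{$S$-complicial sets}, and put $S_n=\{k\mid(n,k)\in S\}$. We say
  that $S$ is \emph{covering} if $S_n$ meets $\{k,k+1\}$ whenever
  $n\ge2$ and $0\le k<n$.
\end{defn}

Taking all indices gives the weak complicial sets, and taking all inner
indices gives the weak inner complicial sets. Reversing the order of
vertices is an involution of $\Strat$ which exchanges axioms $(n,k)$ and
$(n,n-k)$. We refer to it as \emph{duality}.

\begin{notation}[the generic equivalence]
  Let $E$ be the stratified set whose $n$-simplices are all words of
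  length $n+1$ in the letters $-$ and $+$, and in which every simplex of
  positive dimension is thin. A map $X\to E$ is an arbitrary labelling
  of the vertices of $X$, so $E$ lifts against every inclusion. We write
  \[
    \epsilon\colon\{-\}\to E\qquad\text{and}\qquad
    \gamma\colon\partial E=\{-,+\}\to E
  \]
  for the inclusions of one and of both vertices.
\end{notation}

\subsection{Examples from Cocycles}

\begin{eg}[positive cocycles]\label{K.eg}
  For $d\ge1$, let the $m$-simplices of $K_d$ be the normalised integral
  $d$-cocycles $\phi$ on $\Delta[m]$ with non-negative values. Every
  simplex of positive dimension is to be thin, except for the non-zero
  $d$-simplices. (This is the Street nerve of the $d$-fold delooping of
  $\mathbb N$.)

  Each map $\Lambda^k[m]\to K_d$ extends uniquely to $\Delta^k[m]$. For
  $m\le d$ the extension is zero. For $m\ge d+2$ the horn contains every
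  $d$-face, and any remaining cocycle equation follows from the others.
  For $m=d+1$ the cocycle equation reads
  \begin{equation}\label{cocycle.eq}
    \phi(d_k)=\phi(d_{k-1})+\phi(d_{k+1}),
  \end{equation}
  with non-existent terms omitted. This equation also gives the thinness
  conditions, so $K_d$ satisfies every axiom.
\end{eg}

\begin{eg}[each inner axiom is independent]\label{indep.eg}
  Fix an inner index $(n,k)$. Let $X_{n,k}$ be the regular subset of
  $K_1\gray K_{n-1}$ of those simplices $(\lambda,\phi)$ with the
  following property: on each $(n-1)$-face where $\phi>0$, the edge from
  the $(k-1)$th to the $k$th vertex of that face has $\lambda\le1$.

  Regular subsets inherit all thinness conditions, and filling a horn
  creates an $(n-1)$-face with $\phi>0$ only in dimension $n$. In an
  $n$-simplex, the relevant edge of $d_l$ is $\{k,k+1\}$ if $l<k$, is
  $\{k-1,k+1\}$ if $l=k$, and is $\{k-1,k\}$ if $l>k$. So for $l\ne k$
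  its $\lambda$-value is at most that of the relevant edges of
  $d_{l-1}$ and $d_{l+1}$. By~\eqref{cocycle.eq}, $X_{n,k}$ satisfies
  every axiom other than $(n,k)$.

  It fails that one. Take $\lambda\{a,b\}=b-a$, and let $\phi$ be $1$ on
  $d_k$ and $d_{k+1}$ and zero elsewhere. This map
  $\Delta^k[n]\to K_1\gray K_{n-1}$ carries the horn into $X_{n,k}$, but
  not the face $d_k$.
\end{eg}

\section{Cylinders in Partially Complicial Sets}\label{cyl.sec}

In this section and the next, $S$ is a covering set of indices and $A$
is an $S$-complicial set.

\subsection{Shells and Homotopies}

\begin{defn}[shells and frames]
  Let $m\ge2$. An \emph{$m$-shell} is a simplicial map
  $\partial\Delta[m]\to A$. It \emph{commutes} if it is the boundary of
  a thin simplex. An \emph{$m$-frame} $c$ is a simplicial map to $A$
  from the $(m-1)$-skeleton of $\Delta[m+1]$. Omitting the vertex $a$
  gives an $m$-shell $c_a$. Any $(m-1)$-face of a frame may be
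  \emph{exchanged} for another simplex with the same boundary, and doing
  so alters just two of its shells.

  A map to $A$ from a simplicial subset of a standard simplex is
  \emph{pre-degenerate at $u$} if it sends every face containing both
  $u$ and $u+1$ to a thin simplex (cf.~\cite[definition~76]{Verity}).
\end{defn}

\begin{obs}[the frame rule]\label{rule.obs}
  Let $c$ be an $m$-frame which is pre-degenerate at $u$, and let
  $l\in\{u,u+1\}\cap S_{m+1}$. If all shells of $c$ other than $c_l$
  commute, then so does $c_l$. Indeed, thin fillers for those shells
  give a stratified map $\Lambda^l[m+1]\to A$, and axiom $(m+1,l)$
  extends it to a simplex whose $l$th face is thin.
\end{obs}

\begin{defn}[homotopies]
  Let $m\ge2$, let $x,y$ be $(m-1)$-simplices with the same boundary,
  and let $v\in[m-1]$. Replace the $v$th face of the boundary of
  $x\cdot\sigma_v$ by $y$. A thin filler of this shell is a
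  \emph{$v$-homotopy} from $x$ to $y$, and we write $x\sim_vy$ if one
  exists.
\end{defn}

The next two lemmas are classical for Kan complexes. What matters here
is that their proofs can use whichever of two adjacent indices is
available.

\begin{lemma}\label{hty.lem}
  The relations $\sim_v$ all coincide with one equivalence relation
  $\sim$. A commuting $m$-shell still commutes if one of its faces is
  replaced by a homotopic simplex.
\end{lemma}

\begin{proof}
  Suppose that $x\sim_vy$ and $w\ne v$. Doubling both $v$ and $w$ in $x$
  gives a frame $c$. It has four \emph{corners}, namely the faces which
  omit just one copy of $v$ and one copy of $w$. Let $l,l'$ be the
  copies of $v$, named so that $l\in S_{m+1}$. Let $z,z'\in\{x,y\}$ be
  the ends of the given homotopy which contain the corresponding copies
  of $v$. Put $z'$ in one of the two corners containing $l'$, and put
  $z$ in the other three corners.

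  This frame is pre-degenerate at the pair $l,l'$. Each shell other than
  $c_l$ bounds the given homotopy or a degenerate simplex, so $c_l$
  commutes. The two choices of corner give $z\sim_wz'$ and $z'\sim_wz$.
  Since $[m-1]$ has at least two elements, the relations coincide and
  are symmetric.

  Now let $\rho$ be a thin $m$-simplex with $d_k\rho\sim y$. Double a
  vertex $u\ne k$ of $\rho$ to get a frame $c$, and choose
  $l\in\{u,u+1\}\cap S_{m+1}$. Exchange the $k$th face of $c_l$ for $y$.
  The other shell affected then bounds a homotopy, so the frame rule
  proves the second assertion. Applied to a homotopy, this assertion
  gives transitivity.
\end{proof}

\begin{lemma}\label{unique.lem}
  Let $r,r'$ be commuting $m$-shells which are pre-degenerate at $i$ and
  differ only in their $k$th face, where $k\in\{i,i+1\}$. If $0<k<m$, or
  if $k=0\in S_{m+1}$, then $d_kr\sim d_kr'$.
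\end{lemma}

\begin{proof}
  Put $u=m$ if $k\in S_{m+1}$, and $u=0$ otherwise. Double $u$ in a thin
  filler of $r$. In the resulting frame $c$ the vertex $l$ lying over
  $k$ belongs to $S_{m+1}$. Exchange one face so that $c_u=r$ and
  $c_{u+1}=r'$. No face containing $l$ has changed, so $c$ is still
  pre-degenerate at a pair containing $l$. By the frame rule $c_l$
  commutes, and its filler is the required homotopy.
\end{proof}

\subsection{Transport along Invertible Edges}

\begin{defn}[cylinders]
  A thin edge $e$ is \emph{invertible} if there are a thin edge $e'$ and
  two thin $2$-simplices, each with degenerate long edge, whose
  successive short edges are $e,e'$ and $e',e$ respectively. Then $e'$
  is invertible too. Every edge in the image of a map $E\to A$ is
  invertible, and in particular so are the degenerate edges.

  An $m$-simplex or $m$-shell is \emph{cylindrical at $i$} if it is
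  pre-degenerate at $i$ and its edge $\{i,i+1\}$ is invertible. Its
  \emph{ends} are its \emph{source} $d_{i+1}$ and its \emph{target}
  $d_i$. A \emph{cylinder horn} is a simplicial map to $A$ from the
  $k$-horn of $\Delta[m]$, where $m\ge2$ and $k\in\{i,i+1\}$, which has
  the same two properties.
\end{defn}

\begin{thm}[cylinder theorem]\label{cyl.thm}
  Let $m\ge2$.
  \begin{enumerate}[label=(\alph*)]
  \item Every cylinder horn in $A$ of dimension $m$ has a thin filler.
    If the given end is thin, the filler can be chosen with both ends
    thin.
  \item If one end of a cylindrical $m$-simplex is thin then so is the
    other.
  \end{enumerate}
\end{thm}

If $k\in S_m$, axiom $(m,k)$ both creates the end $d_k$ and shows that
it is thin when the other end is. The task is to go in the opposite
direction. We first set up some notation.

\begin{notation}[paths and triangles]\label{path.not}
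  Fix $m\ge2$ and a vertex $i$ of $\Delta[m-1]$. Expand that vertex into
  a \emph{block} $i,\dots,i+p$ of $\Delta[m-1+p]$, and make thin every
  face which contains at least two vertices of the block. Let $P[p]$ be
  the regular subset of those faces which omit a vertex outside the
  block, or omit the whole block. The stratified maps $P[p]\to A$ are
  the $p$-simplices of a simplicial set $B$.

  A vertex of $B$ is a map $\partial\Delta[m-1]\to A$. We call an edge
  $H$ of $B$ a \emph{path}. It consists of the data of an $m$-shell,
  pre-degenerate at $i$, without its faces $d_{i+1}$ and $d_i$. We write
  $x\along{H}y$ if inserting $x$ as $d_{i+1}$ and $y$ as $d_i$ gives a
  commuting shell. For degenerate $H$ this says $x\sim y$.

  A simplex $W$ of $B$ has a component $W_G$ over each proper face $G$
  of $\Delta[m-1]$ containing $i$, obtained by restricting it to the
  expansion of $G$. The face omitting the block is the same for all
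  vertices of $W$, and it will stay fixed. A path $H$ is
  \emph{invertible} if the edge $H_{\{i\}}$ is so. For $m\ge3$ we call
  $H$ \emph{slight} if $H_G$ is obtained by doubling $i$ whenever
  $\dim G\le m-3$. The remaining components of a slight path are
  homotopies.

  Finally, let $W$ be a triangle of $B$, with sides $W_{01}$, $W_{02}$
  and $W_{12}$, whose vertices bound simplices $x_0,x_1,x_2$. These data
  form an $m$-frame $c$. Its shells $c_i$, $c_{i+1}$ and $c_{i+2}$
  commute just when
  \[
    x_1\along{W_{12}}x_2,\qquad x_0\along{W_{02}}x_2,\qquad
    x_0\along{W_{01}}x_1
  \]
  respectively. Its other shells are filled by components of $W$, so
  they always commute.
\end{notation}

\begin{proof}[Proof of theorem~\ref{cyl.thm}]
  We argue by induction, assuming (a) in dimensions below $m$.

  \parhead{step (i)} \emph{Reversing a path over small faces.}
  Let $H$ be an invertible path. We try to build a triangle $W$ in which
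  $W_{02}$ is degenerate and a chosen one of $W_{01},W_{12}$ is $H$.
  Invertibility provides its component over $\{i\}$, and the three edges
  of that component are invertible.

  Suppose that $W$ has been built over the proper faces of $G$, where
  $\dim G\ge1$. The data for $W_G$ form a horn of dimension $\dim G+2$,
  which lacks the other short side. This is a cylinder horn for the two
  block vertices spanned by $H$, and its given end $(W_{02})_G$ is
  degenerate. So it has a thin filler with thin new face if
  $\dim G\le m-3$, by induction. It also has one if $\dim G=m-2$ and the
  index of the horn belongs to $S_m$.

  \parhead{step (ii)} \emph{If two commuting cylindrical $m$-shells
  differ only in the end $d_k$, and $k\in S_m$, then those ends are
  homotopic.}
  By lemma~\ref{unique.lem} and duality, we need only treat the case
  $k=i=0$ with $0\notin S_{m+1}$. Then $1\in S_{m+1}$. Suppose that
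  $x\along{H}y$ and $x\along{H}y'$.

  Since $0\in S_m$, step~(i) gives a complete triangle $W$ with
  $W_{01}=H$ and $W_{02}$ degenerate. Filling a $0$-horn gives
  $y\along{W_{12}}x'$ for some $x'$. The frame rule at $1$ gives
  $x\sim x'$, and so $y\along{W_{12}}x$ by lemma~\ref{hty.lem}. Likewise
  $y'\along{W_{12}}x$. These two shells differ only in $d_1$, so
  $y\sim y'$ by lemma~\ref{unique.lem}.

  \parhead{step (iii)} \emph{Let $c$ be an $m$-frame in which every face
  containing two of the vertices $j,j+1,j+2$ is thin, and in which the
  three edges between these vertices are invertible. Let
  $k\in\{j,j+1\}\cap S_m$ and $l\in\{k,k+1\}$. If all shells other than
  $c_l$ commute, then so does $c_l$.}
  This is the frame rule if $l\in S_{m+1}$. Otherwise the other element
  $l'$ of $\{k,k+1\}$ lies in $S_{m+1}$. The shells $c_l$ and $c_{l'}$
  are cylindrical at $j$, and they share their $k$th face $f$.

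  Fill the $k$-horn of $c_l$, and exchange $f$ for the new face $f'$.
  This face contains only one of $j,j+1,j+2$, so the frame rule applies
  at $l'$. It shows that $c_{l'}$ still commutes after the exchange.
  Hence $f\sim f'$ by step~(ii), and the original $c_l$ commutes by
  lemma~\ref{hty.lem}.

  \parhead{step (iv)} \emph{Let $m\ge3$, and let $h$ be a $v$-homotopy
  from $g_0$ to $g_1$, where these are $(m-2)$-simplices. There is a
  $v$-homotopy $h'$ from $g_1$ to $g_0$ such that the $m$-shell $r$ with
  $v$ tripled, whose sides $01$, $12$ and $02$ are $h'$, $h$ and
  $g_1\cdot\sigma_v$, commutes.}
  In this step all shapes are obtained by repeating vertices of
  $\Delta[m-2]$. A face which omits every copy of some vertex is always
  sent to the evident degeneracy of a face in the common boundary of
  $g_0$ and $g_1$.

  Choose a vertex $w\ne v$. By a \emph{square} we mean an $m$-shell with
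  $v$ and $w$ doubled whose four remaining $(m-1)$-faces are two
  $v$-homotopies and two $w$-homotopies. We call the latter its
  \emph{walls}. A square is cylindrical at both doubled pairs. Choose a
  copy $k$ of $v$ and a copy $k'$ of $w$ with $k,k'\in S_m$. We call the
  $v$-homotopy $d_{k'}$ the \emph{lid}, and the other one the
  \emph{base}. By axioms $(m,k)$ and $(m,k')$, we can complete a
  commuting square given three sides, if the missing side is the wall
  $d_k$ or the lid.

  We build three commuting squares. The first, $Q_{12}$, has lid $h$.
  The wall other than $d_k$ meets $h$ in some $g\in\{g_0,g_1\}$. Take
  that wall and the base to be degenerate on $g$, and solve for $d_k$.
  Call the walls $t_0$ and $t_1$, so that $t_a$ joins $g_a$ to $g$. For
  the second square $Q_{01}$, take the same base and the walls $t_1,t_0$
  in that order, and solve for the lid $h'$. The third, $Q_{02}$, is
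  obtained by doubling $v$ in $t_1$.

  These fit together into an $m$-frame $c$ with $v$ tripled and $w$
  doubled. One of its shells is $r$, which is formed by the three lids.
  Every other shell is one of the three squares or bounds a degenerate
  simplex. If the copies of $v$ in a square are $j,j+1$, then those in
  $c$ are $j,j+1,j+2$. The $k$th vertex of $r$ is the vertex $l$ of $c$,
  where $l=k$ if $w>v$ and $l=k+1$ if $w<v$. It is therefore a copy of
  $v$, and the face $f=d_kr$ is the lid of the square $c_l$.

  Fill the $k$-horn of $r$, and exchange $f$ for the new face $f'$,
  which is thin. By step~(iii), $c_l$ still commutes. Applying step~(ii)
  to this square and to $k'$ gives $f\sim f'$. So $r$ commutes by
  lemma~\ref{hty.lem}.

  \parhead{step (v)} \emph{Proof of (a).}
  By duality we may assume that $i\in S_m$, so only the source can cause
  difficulty. We are given an invertible path $H$ and a simplex $y$
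  bounded by its final vertex. We seek $x$ with $x\along{H}y$, which is
  to be thin if $y$ is.

  It suffices to find a triangle $W$ with $W_{12}=H$, all of whose sides
  are invertible, and a simplex $z$, thin if $y$ is, with
  $z\along{W_{02}}y$. For then axiom $(m,i)$ gives $z\along{W_{01}}x$,
  with $x$ thin if $z$ is, and step~(iii) gives $x\along{H}y$.

  If $m=2$, step~(i) provides such a triangle with $W_{02}$ degenerate,
  and we take $z=y$. We can do the same if $m\ge3$ and $H$ is slight:
  take $W_G$ degenerate for $\dim G\le m-3$, and use step~(iv) for
  $\dim G=m-2$.

  For general $H$ with $m\ge3$, use step~(i) to build $W$ over the faces
  of dimension at most $m-3$. Let $\dim G=m-2$, and let $j,j+1,j+2$ be
  the positions of the block in the expansion of $G$. If $j+2\in S_m$
  then step~(i) also gives $W_G$. Otherwise $j+1\in S_m$. In that case
  choose $(W_{01})_G$, whose target and side faces are already
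  prescribed, using (a) in dimension $m-1$. Axiom $(m,j+1)$ then
  provides $W_G$ and its thin face $(W_{02})_G$. Different faces $G$
  meet only in smaller faces, so these choices define a triangle $W$.
  The path $W_{02}$ is slight, and the preceding case supplies $z$.

  \parhead{step (vi)} \emph{Proof of (b).}
  Again assume that $i\in S_m$, and let $x\along{H}y$ with $H$
  invertible. If $x$ is thin then so is $y$, by axiom $(m,i)$. Now that
  (a) holds in dimension $m$, the construction of step~(i) gives a
  complete triangle with $W_{01}=H$ and $W_{02}$ degenerate. Step~(iii)
  yields $y\along{W_{12}}x$. So if $y$ is thin then so is $x$.
\end{proof}

\begin{cor}\label{outer.cor}
  If $S$ contains $(2,0)$ or $(2,2)$, then every thin edge of $A$ is
  invertible and $A$ satisfies every outer axiom.
\end{cor}

\begin{proof}
  By duality assume that $(2,0)\in S$. Given a thin edge $e$, this axiom
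  provides thin edges $e'$ and $e''$ such that the $2$-shells with short
  edges $e,e'$ and $e',e''$, and with degenerate long edges, commute.
  Form the $2$-frame with edges $01=e$, $12=e'$ and $23=e''$, and with
  $02$ and $13$ degenerate. Put $03=e$ if $1\in S_3$. Otherwise
  $2\in S_3$, and we put $03=e''$. In either case the frame rule gives
  $e\sim e''$, so $e$ is invertible by lemma~\ref{hty.lem}. Each outer
  axiom is now an instance of theorem~\ref{cyl.thm}.
\end{proof}

\section{Tensoring with the Generic Equivalence}\label{tensor.sec}

The decomposition below applies that of $E$ in
\cite[observation~40]{Verity} one vertex at a time. Compare the
iso-horns of \cite{FellerA}.

\begin{obs}[decomposing {$E\gray\Delta[n]$}]\label{decomp.obs}
  Let $U\subseteq V$ be either $\partial\Delta[n]\subseteq\Delta[n]$
  with $n\ge1$, or $\Lambda^k[n]\subseteq\Delta^k[n]$ with $n\ge2$ and
  $k>0$. A non-degenerate simplex of $E\gray V$ is a list
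  $(w_0,\dots,w_n)$ of alternating words in $-$ and $+$, where $w_a$
  records the vertices lying over $a$. It lies outside
  $D=(E\gray U)\cup(\{-\}\gray V)$ just when some $+$ occurs and all of
  the words are non-empty, except possibly for $w_k$ in the horn case.

  The \emph{level} of such a simplex is the least $t$ for which $w_t$
  contains a $+$. Call the simplex \emph{upper} if $w_t$ starts with
  $-$, and \emph{lower} otherwise. Deleting the first letter of $w_t$
  pairs the upper simplices bijectively with the lower ones. Every other
  face of codimension one of an upper simplex is in $D$, or is
  degenerate, or is upper, or has greater level.

  So we may adjoin the pairs to $D$ by increasing dimension and, within
  each dimension, by decreasing level. Each pair is then attached along
  a horn. Under any stratified map to $A$ this horn becomes a cylinder
  horn for the first two letters of $w_t$. The two ends have the same
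  component in $V$, so either both are thin in $E\gray V$ or neither is.
  Hence theorem~\ref{cyl.thm} extends a stratified map to $A$ over each
  pair in turn.
\end{obs}

\begin{lemma}\label{eps.lem}
  The stratified set $A$ lifts against $\epsilon\cgray i$ for every
  inclusion $i$, and against $\gamma\cgray j$ for every entire inclusion
  $j$.
\end{lemma}

\begin{proof}
  For the first claim it is enough to take $i\in I$. The map $\epsilon$
  has a retraction, which deals with $\emptyset\to\Delta[0]$.
  Observation~\ref{decomp.obs} deals with the other boundary inclusions.
  For $i\colon\Delta[n]\to\Delta[n]_t$, the simplices to be made thin
  are the lists of one-letter words, and $(-,\dots,-)$ is thin already.
  Two such lists which differ in one letter map to the ends of a
  cylindrical simplex, so theorem~\ref{cyl.thm}(b) applies.

  If $j$ is entire then so is $\epsilon\cgray j$, and its domain is
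  contained in that of $\gamma\cgray j$. The second claim follows.
\end{proof}

\begin{lemma}\label{gamma.lem}
  Let $(n,k)$ be an index. Suppose that $k>0$ and $A$ satisfies axiom
  $(n+1,k+1)$, or that $k<n$ and $A$ satisfies axiom $(n+1,k)$. Then $A$
  lifts against $\gamma\cgray(\Lambda^k[n]\to\Delta^k[n])$.
\end{lemma}

\begin{proof}
  The two cases are dual, so consider the first. We follow
  observation~\ref{decomp.obs}. The map is now also prescribed on the
  two lower simplices without a letter $-$. Their upper partners are
  $\tau=(-+,+,\dots,+)$ and its face $d_{k+1}\tau$, which is obtained by
  emptying $w_k$. Skip the latter, and treat $\tau$ first among the
  upper simplices of dimension $n+1$ and level $0$. No simplex treated
  earlier has $d_{k+1}\tau$ as a face, and all other faces of $\tau$ are
  present when it is reached.

  A face of $\tau$ containing the vertex $k+1$ and its neighbours has a
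  thin component in $\Delta^k[n]$, so it is thin. Moreover the component
  of each $n$-face of $\tau$ is degenerate or is the top simplex, so all
  of these faces are thin. Thus axiom $(n+1,k+1)$ extends our map over
  $\tau$ and $d_{k+1}\tau$. The remaining pairs are treated as before.
\end{proof}

\section{Quillen Model Structures for Partially Complicial Sets}
\label{model.sec}

\subsection{The Existence Theorem}

\begin{defn}
  A set $J$ of inclusions \emph{presents a model structure} if $\Strat$
  has a cofibrantly generated model structure in which the cofibrations
  are the inclusions, the fibrant objects are the $J$-fibrant ones, and
  the members of $J$ are weak equivalences. Such a structure is unique,
  by observation~\ref{any.obs}.
\end{defn}

\begin{thm}\label{main.thm}
  Let $J$ be a set of inclusions which contains $J_S$ for some covering
  set $S$. Then $J$ presents a model structure if and only if every
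  $J$-fibrant object lifts against $\gamma\cgray j$ for each $j\in J$.
  This requirement is automatic when $j$ is entire, and when $j$ is an
  inner horn inclusion $\Lambda^k[n]\to\Delta^k[n]$.
\end{thm}

\begin{proof}
  Necessity is part of observation~\ref{any.obs}. The last sentence
  follows from lemmas~\ref{eps.lem} and~\ref{gamma.lem}, since $S_{n+1}$
  meets $\{k,k+1\}$. For sufficiency, let $A$ be $J$-fibrant. Let
  $\gamma_n\colon X_n\to Y_n$ be the $n$-fold corner power of $\gamma$,
  starting from $\gamma_0\colon\emptyset\to\Delta[0]$. By
  lemma~\ref{eps.lem} and recollection~\ref{olschok.rec}, it is enough
  to prove that each $\hom(\gamma_n,A)$ is a $J$-fibration.

  First let $p\colon C\to D$ be a map of $J$-fibrant objects with the
  right lifting property for all $\epsilon\cgray i$. We claim that $p$
  is a $J$-fibration. Consider a lifting problem $(u,v)$ from
  $j\colon U\to V$ in $J$ to $p$. Extend $u$ to $u'\colon V\to C$. As
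  $D$ lifts against $\gamma\cgray j$, there is a homotopy
  $E\gray V\to D$ from $pu'$ to $v$ which is constant on $U$. Lift it to
  a homotopy which starts at $u'$ and is constant on $U$. The other end
  of this lift solves the problem.

  By lemma~\ref{eps.lem}, the claim applies to $\hom(\gamma_n,A)$ as
  soon as $C=\hom(Y_n,A)$ and $D=\hom(X_n,A)$ are $J$-fibrant. This
  holds for $n=0$; assume it for $n$. Our hypothesis says that
  $\hom(E,C)\to C\gray C$ and $\hom(E,D)\to D\gray D$ are
  $J$-fibrations. Now $\hom(Y_{n+1},A)$ is $\hom(E,C)$, while
  $\hom(X_{n+1},A)$ is the pullback of $\hom(E,D)$ along
  $C\gray C\to D\gray D$. So both are $J$-fibrant, which completes the
  induction.
\end{proof}

Verity's hypotheses imply those of this theorem, with $S$ the set of all
indices. By uniqueness it then returns his $J$-complicial model
structure.

\subsection{The Classification}

\begin{thm}\label{class.thm}
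  For any set $S$ of indices the following are equivalent:
  \begin{enumerate}[label=(\roman*)]
  \item $\Strat$ has a model structure whose cofibrations are the
    inclusions and whose fibrant objects are the $S$-complicial sets;
  \item $J_S\cup K$ presents a model structure for every set $K$ of
    entire inclusions;
  \item $S$ is covering and, unless it contains $(2,0)$ or $(2,2)$, it
    satisfies
    \[
      (n,0)\in S\Rightarrow(n+1,0)\in S,\qquad
      (n,n)\in S\Rightarrow(n+1,n+1)\in S.
    \]
  \end{enumerate}
\end{thm}

\begin{proof}
  Assume (iii). By theorem~\ref{main.thm}, only the outer horns in $J_S$
  need attention. Every $S$-complicial set satisfies the next outer
  axiom on the same side, either by assumption or by
  corollary~\ref{outer.cor}. So lemma~\ref{gamma.lem} proves (ii).
  Taking $K$ empty gives (i). It remains to show that (i) fails whenever
  (iii) does.

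  \parhead{case (i)} \emph{$S_n$ contains neither $i$ nor $i+1$, where
  $0\le i<n$.}
  Let $X$ be the regular subset of $E\gray K_{n-1}$ of those simplices
  in which each $(n-1)$-face with $\phi>0$ has its $i$th vertex labelled
  $-$. For $k\notin\{i,i+1\}$, the faces $d_{k-1}$, $d_k$ and $d_{k+1}$
  of an $n$-simplex have the same $i$th vertex. Arguing
  from~\eqref{cocycle.eq} as in example~\ref{indep.eg}, we see that $X$
  is $S$-complicial.

  Consider the map $E\gray\Delta[n-1]\to E\gray K_{n-1}$ induced by the
  cocycle with value $1$ on the top simplex. It carries
  $(E\gray\partial\Delta[n-1])\cup(\{-\}\gray\Delta[n-1])$ into $X$. Any
  extension of this restriction has value $1$ on the top simplex of
  $\{+\}\gray\Delta[n-1]$, by the homotopy invariance of cohomology
  relative to the boundary. All vertices of that simplex are labelled
  $+$, so no extension lands in $X$. By observation~\ref{any.obs}, $X$
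  cannot be fibrant.

  \parhead{case (ii)} \emph{$S$ contains $(n,0)$, but none of $(2,0)$,
  $(2,2)$ and $(n+1,0)$.}
  Up to duality this is the only other case, and here $n\ge3$. Define
  $X$ to have as its $m$-simplices the pairs $(\alpha,\phi)$, where
  $\alpha\colon[m]\to[2]$ is order preserving and $\phi$ is a normalised
  integral $(n-1)$-cocycle on the face $F=\alpha^{-1}\{1,2\}$ which
  vanishes on the faces $\alpha^{-1}(1)$ and $\alpha^{-1}(2)$. Its edges
  are those of $\Delta[2]$. Make thin the degenerate edges, the edge
  $01$ and all simplices of higher dimension. Let $C\subseteq X$ be the
  regular subset on which $\phi=0$.

  Both $C$ and $X$ are $S$-complicial. The thinness conditions are
  clear. For a horn with index $(m,k)\in S$ the map $\alpha$ extends
  uniquely, so we only need to extend $\phi$. There is nothing to do if
  $F$ lies in the horn or if $\alpha$ is constant on $F$. Otherwise $F$
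  is $[m]$, or else $k=0$ and $F=[m]\setminus\{0\}$. In the first case
  both fibres of $\alpha$ lie in the horn, because $12$ is not thin, and
  $\phi$ extends because the horn is contractible. In the second we must
  extend an $(n-1)$-cocycle from $\partial\Delta[m-1]$ to $\Delta[m-1]$,
  which is possible because $m\ne n+1$.

  Let $P$ be the pullback of $\hom(E,X)\to X\gray X$ along the diagonal
  map from $C$. If (i) held then $P$ would be fibrant, by
  observation~\ref{any.obs}. We show that it fails axiom $(n,0)$. Put
  $\alpha=(0,1,2,\dots,2)$, so that $F=\{1,\dots,n\}$ meets
  $\Lambda^0[n]$ in $\partial F$. Let $\psi$ be the $(n-2)$-cocycle on
  $\partial F$ which is $1$ on $\{1,\dots,n-1\}$ and zero elsewhere. Let
  $\theta$ be a normalised cocycle generating $H^1(E,\partial E)$. Since
  $\psi$ vanishes on the fibres of $\alpha$, the cross product
  $\theta\times\psi$ defines a map $\Lambda^0[n]\to P$. Its class in
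  \[
    H^{n-1}(E\times\partial F,\partial E\times\partial F)
    \cong H^{n-2}(\partial F)
  \]
  is non-zero. A filler would extend this class to the corresponding
  group for $F$, which is $H^{n-2}(F)=0$.
\end{proof}

\begin{cor}\label{count.cor}
  Every $S$ as in theorem~\ref{class.thm} has
  $|S_n|\ge\lceil n/2\rceil$, and equality can hold for all $n$ at once.
  Distinct covering sets of inner indices give distinct model
  structures, and there are continuum many of them.
\end{cor}

\begin{proof}
  The set $[n]$ contains $\lceil n/2\rceil$ disjoint adjacent pairs.
  Equality holds for
  $S_n=\{k\mid k\text{ odd},\ k<n\}\cup\{n-1\}$. This set of indices
  omits infinitely many inner ones, any subset of which may be added.
  Example~\ref{indep.eg} distinguishes the resulting classes of fibrant
  objects.
\end{proof}

\begin{obs}[compatibility with products]
  Let $S$ be a covering set of inner indices. Its model structure is
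  monoidal for $\gray$ exactly when $S$ contains every inner index. To
  see this, recall from \cite[observation~72]{Verity} that
  $-\gray Y$ carries the inclusions expressing inner axioms to relative
  cell complexes built from such inclusions.

  If $S$ contains every inner index, it follows that $\hom(Y,-)$
  preserves fibrant objects. So $-\gray Y$ preserves weak equivalences,
  by observation~\ref{any.obs}, and the corner product axiom follows
  from the 2-of-3 property.

  If $S$ omits the inner index $(n,k)$, then $X_{n,k}$ is fibrant. Map
  $\Delta^1[2]\gray\Delta[n-1]$ to $K_1\gray K_{n-1}$ using
  $\lambda\{a,b\}=b-a$ on the first factor and the cocycle with value
  $1$ on the second. This map carries $\Lambda^1[2]\gray\Delta[n-1]$
  into $X_{n,k}$, and by example~\ref{K.eg} it is the only extension of
  that restriction. It does not itself land in $X_{n,k}$, as is shown by
  the $(n-1)$-simplex over the top simplex of $\Delta[n-1]$ whose first
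  coordinate jumps from $0$ to $2$ at the $k$th vertex. Since
  $(2,1)\in S$, the model structure is not monoidal. In particular these
  examples violate Verity's second hypothesis as well as his first.
\end{obs}

\subsection{Kan Complexes and Quasi-Categories}

\begin{cor}
  Let $S$ be covering, and let $X$ be a simplicial set with fillers for
  the $k$-horns of $\Delta[n]$ for all $(n,k)\in S$.
  \begin{enumerate}[label=(\alph*)]
  \item If $S$ contains $(2,0)$ or $(2,2)$ then $X$ is a Kan complex. In
    particular the horns with $k$ even suffice.
  \item If $S$ consists of inner indices then $X$ is a quasi-category.
    In particular the inner horns with $k$ odd or $k=n-1$ suffice.
  \end{enumerate}
\end{cor}

\begin{proof}
  Making every simplex of positive dimension thin turns $X$ into an
  $S$-complicial set $A$. In case~(a) all of its edges are invertible,
  by corollary~\ref{outer.cor}. So every horn of dimension at least $2$
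  is a cylinder horn, and theorem~\ref{cyl.thm} applies.

  In case~(b), $A$ is fibrant in the model structure presented by $J_S$
  together with all of the maps $\Delta[n]\to\Delta[n]_t$. There every
  entire inclusion is a weak equivalence. Hence so is the minimally
  stratified horn inclusion with index $(n,k)$, whenever $(n,k)\in S$.

  For $\{0,n\}\subseteq T\subsetneq[n]$, let $L_T\subseteq\Delta[n]$ be
  the union of the faces $d_j$ with $j\in T$. We show by induction on
  $n\ge2$ that these inclusions are weak equivalences. If $j\notin T$
  and $T\cup\{j\}\ne[n]$, then $L_T\to L_{T\cup\{j\}}$ is a pushout of
  an inclusion of the same kind into $\Delta[n-1]$. So each
  $L_{\{0,n\}}\to L_T$ is a weak equivalence. Since $S_n$ is non-empty,
  one of the maps $L_T\to\Delta[n]$ is a weak equivalence, and by the
  2-of-3 property they all are. Thus $A$ lifts against every inner horn.
\end{proof}

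\section{Appendix A - Model Structures from a Cylinder}

A \emph{homotopy} of stratified maps $X\to A$ is a map $E\gray X\to A$.
We write $[X,A]$ for the set of maps modulo the equivalence relation
which homotopies generate.

\begin{obs}[what any model structure must satisfy]\label{any.obs}
  Consider a model structure on $\Strat$ whose cofibrations are the
  inclusions. Each projection $E\gray X\to X$ is a trivial fibration, so
  $E\gray X$ is a cylinder object. It follows that $w$ is a weak
  equivalence just when $[w,A]$ is bijective for every fibrant $A$. In
  particular the fibrant objects determine the model structure.

  The 2-of-3 property and stability under pushout show that
  $\epsilon\cgray i$ is a trivial cofibration for every inclusion $i$,
  and that $\gamma\cgray j$ is one for every trivial cofibration $j$.
  Consequently $\hom(E,A)\to A\gray A$ is a fibration whenever $A$ is
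  fibrant.
\end{obs}

\begin{recall}[the theorem of Cisinski and Olschok]\label{olschok.rec}
  Let $J$ be a set of inclusions. Let $\Lambda$ be the smallest set
  which contains $J$ and the maps $\epsilon\cgray i$ for $i\in I$, and
  which is closed under $\gamma\cgray-$. By the symmetry of $E$, the
  other vertex need not be mentioned.

  The category $\Strat$ is locally presentable and $\emptyset\to X$ is
  always an inclusion. The functor $E\gray-$ is a left adjoint, and
  corner products of inclusions are inclusions. These are the hypotheses
  of \cite[theorem~3.16]{Olschok}. That theorem gives a cofibrantly
  generated model structure whose cofibrations are the inclusions, and
  in which $w$ is a weak equivalence just when $[w,A]$ is bijective for
  every $\Lambda$-fibrant $A$.

  Each $j\in\Lambda$ is a weak equivalence, since lifting against $j$
  and $\gamma\cgray j$ makes $[j,A]$ bijective. So fibrant objects are
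  $\Lambda$-fibrant. Conversely, a map to a $\Lambda$-fibrant object
  extends up to homotopy along any trivial cofibration $e$, and lifting
  against $\epsilon\cgray e$ corrects this to a strict extension. Thus
  the fibrant objects are exactly the $\Lambda$-fibrant ones.
\end{recall}

\end{document}
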